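\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Plan}{\mathsf{PlanEq}}
\newcommand{\Ham}{\mathsf{Ham}}
\DeclareMathOperator{\cl}{cl}

\title{Admissible trees and sharp thresholds in jigsaw percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In jigsaw percolation, two clusters merge when they are adjacent both in a fixed puzzle graph and in an Erd\H{o}s--R\'enyi graph. We prove that the critical probability of the torus $\Z_n^d$, $d\geq2$, is asymptotic to $\Lambda/(d\log n)$, where $\Lambda$ is given by a variational formula in terms of site percolation. For the cycle, we find the second term of the critical probability. Both results rest on an Euler characteristic identity modelled on the Koszul complex of the contractad of Hamiltonian paths.
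\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper carries a counting method from the theory of contractads over to probability, and uses it to determine when a random network can solve a jigsaw puzzle.

Jigsaw percolation was introduced by Brummitt, Chatterjee, Dey and Sivakoff~\cite{BCDS}. Its input is a connected \emph{puzzle graph} $\Gamma$ and a \emph{people graph} $H$ on the same $N$ vertices, where each pair is an edge of $H$ independently with probability $p$. Initially every vertex is a cluster. Two clusters merge if they are joined by an edge of $\Gamma$ and by an edge of $H$. The puzzle is \emph{solved} if a single cluster remains, and $p_c(\Gamma)$ is the value of $p$ at which this has probability $1/2$.

The bound $p_c\leq(\pi^2/6+o(1))/\log N$ holds for all connected puzzles~\cite{BCDS}. Gravner and Sivakoff~\cite{GS} proved that it is asymptotically exact for the cycle $\Z_n$, and that it has the right order for puzzles of bounded degree. When both graphs are random, the order of the threshold was found in~\cite{BRSS} and its constant in~\cite{CKM}. For the square torus, which is the puzzle that gives the model its name, the estimate of~\cite{GS} is
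\[
0.0388<p_c(\Z_n^2)\log n<0.303\qquad\text{for large }n.
\]
This leaves the question of whether $p_c(\Z_n^2)\log n$ converges, as the corresponding quantity does in bootstrap percolation by Holroyd's theorem~\cite{Hol}. To our knowledge the question has remained open. We answer it in every dimension.

Let us describe the limit; see Section~\ref{sec::koszul} for details. Give the vertices of a lattice $\G$ independent exponential labels of mean one. Let $\Cl(x)$ consist of the origin and all vertices that can be reached from it through vertices of label at most $x$. Thus $\Cl(x)$ is a site percolation cluster of density $1-e^{-x}$. Put
\begin{equation}\label{eq::Lambda}
\Lambda(\G)=\sup\Big\{\sum_{j=1}^r\theta_jx_j\ :\ r\geq1,\ x_j>0,\ \theta_j\geq0,\ \E\exp\Big(\sum_{j=1}^r\theta_j|\Cl(x_j)|\Big)<\infty\Big\}.
\end{equation}

\begin{thm*}[Theorem~\ref{thm::main}]
For every $d\geq2$, we have
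\[
\lim_{n\to\infty}p_c(\Z_n^d)\log n=\frac{\Lambda(\Z^d)}{d}.
\]
For $d=2$, the limit is at least $1/20$. More generally, $p_c\log N\to\Lambda(\G)$ along every sequence of finite connected vertex-transitive graphs that converges locally to a graph $\G$ of superlinear and subexponential growth.
\end{thm*}

The method comes from Lyskov's work~\cite{Lys} on the contractad $\Ham$ of Hamiltonian paths. Its Koszul dual $\Plan$ consists of the vertex orderings that are realised by admissible planar binary trees. Lyskov splits the Koszul complex into full simplices, each spanned by the contractions available in a configuration, and takes Euler characteristics to obtain functional equations. We observe that the elements of $\Plan(H)$ are exactly the path puzzles solved by $H$. For a general puzzle, we reduce admissible trees to growth by one vertex at a time, and we sum Euler characteristics of the simplices of available steps. The result is a recurrence, which we call the Koszul identity. On a lattice, it identifies the law of the growth with that of a site percolation process. On a path, it becomes a $q$-difference equation with a product solution. This gives the following refinement of the theorem of Gravner and Sivakoff.

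\begin{thm*}[Theorem~\ref{thm::cycle}]
For the cycle on $n$ vertices, we have
\[
p_c(\Z_n)=\frac{\pi^2}{6\log n}-\frac{\pi^2}{\sqrt6\,(\log n)^{3/2}}+O\Big(\frac{\log\log n}{(\log n)^2}\Big).
\]
\end{thm*}

Corrections of order $(\log n)^{-3/2}$ were discovered in bootstrap percolation by Gravner and Holroyd~\cite{GH}. The strategy of finding them by comparing a model with its local version follows Hartarsky and Teixeira~\cite{HT}. Growth by single vertices and comparisons with site percolation already appear in~\cite{GS}, where they give upper bounds on $p_c$. The point here is that an exact form of the comparison loses nothing to leading order.

\subsection*{Organisation} Section~\ref{sec::trees} describes solved puzzles by admissible trees and relates them to growth from a set of seeds. Section~\ref{sec::koszul} contains the Koszul identity and two estimates for percolation clusters. Section~\ref{sec::threshold} proves the sharp threshold for lattices. Section~\ref{sec::cycle} computes a generating function for paths and applies it to the cycle.

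\section{Admissible trees and jigsaw puzzles}\label{sec::trees}
In this section, we encode sequences of merges by binary trees. We then show that a solved set can be grown one vertex at a time from the edges that the two graphs share.

\subsection{Solved sets}
Let $V$ be the common vertex set of $\Gamma$ and $H$. A \emph{tube} is a non-empty finite set that induces a connected subgraph of $\Gamma$. We write $\partial A$ for the set of vertices outside $A$ with a $\Gamma$-neighbour in $A$. Throughout the paper,
\[
q=1-p=e^{-1/s},\qquad a_k=1-q^k,\qquad \psi(x)=-\log(1-e^{-x}).
\]
Note that $s=1/p+O(1)$, that $\psi$ is decreasing, and that $\int_0^\infty\psi=\pi^2/6$.

\begin{defi}
A rooted binary tree with leaf set $A\subset V$ is admissible for a graph on $V$ if the leaves below each node induce a connected subgraph. The set $A$ is solved if some such tree is admissible for both $\Gamma$ and $H$.
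\end{defi}

These trees record the sequences of merges that turn $A$ into one cluster. If a partition of $V$ allows no merge, then by induction on the tree every solved set lies in one of its blocks. Hence the order of the merges is irrelevant, and the puzzle is solved if and only if $V$ is a solved set.

\begin{example}
The tubes of a path $(v_1,\dots,v_n)$ are its intervals. So a tree is admissible for this path exactly when it can be drawn in the plane with its leaves in this order. Therefore $H$ solves the path if and only if $(v_1,\dots,v_n)\in\Plan(H)$, in the notation of~\cite{Lys}.
\end{example}

The next lemma is the standard observation of Aizenman and Lebowitz~\cite{AL}.

\begin{lemma}\label{lem::AL}
If $V$ is solved and $1<t\leq|V|$, then there is a solved set $A$ with $t\leq|A|<2t$.
\end{lemma}
\begin{proof}
Take a lowest node with at least $t$ leaves below it.
\end{proof}

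\subsection{Filled sets}
\begin{defi}\label{def::filled}
A vertex is active for $A$ if it lies in $\partial A$ and has an $H$-neighbour in $A$. A set is filled from a non-empty set $S$ if it can be obtained from $S$ by repeatedly adding an active vertex. We let $\ell_S(A)$ be the probability that $A$ is filled from $S$.
\end{defi}

A set filled from a single vertex is solved. A vertex that is active for $A$ stays active for every larger set that does not contain it. Hence, for a finite set $W\supset S$, exactly one subset of $W$ is filled from $S$ and has no active vertex in $W$. It contains all subsets of $W$ filled from $S$, and we denote it by $\cl_W(S)$.

A \emph{double edge} is a common edge of $\Gamma$ and $H$.

\begin{lemma}\label{lem::comb}
Let $A$ be solved, with $|A|\geq2$, and let $S$ be the set of endpoints of the double edges inside $A$. Then $A$ is filled from $S$.
\end{lemma}
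\begin{proof}
Fix a tree admissible for both graphs. Two sibling leaves span a double edge, so $S\neq\varnothing$. We show by induction that the leaves below each internal node lie in $\cl_A(S)$. This is clear if both children are leaves or both are internal. Otherwise one child is a leaf $v$, and $v$ has neighbours in both graphs among the leaves of the other child. Those lie in $\cl_A(S)$. Since $v$ is not active for $\cl_A(S)$, it belongs to this set.
\end{proof}

\section{The Koszul identity and site percolation}\label{sec::koszul}
In this section, we find a recurrence for $\ell_S$ and use it to replace the people graph by vertex labels. We then prove two estimates that explain formula~\eqref{eq::Lambda}.

\subsection{The Koszul identity}
Let $(\xi_v)_{v\in V}$ be independent exponential variables of mean one. In the \emph{label model}, a vertex $v\in\partial A$ is active for $A$ if $\xi_v\leq|A|/s$. Filled sets and $\cl_W(S)$ are defined as before. We call the model of Definition~\ref{def::filled} the \emph{people model}.

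\begin{theorem}[Koszul identity]\label{thm::koszul}
In both models, for every finite set $B\supsetneq S$, we have
\begin{equation}\label{eq::koszul}
\sum_{A:\ S\subset A\subset B\subset A\cup\partial A}\ell_S(A)\,(-a_{|A|})^{|B\setminus A|}=0.
\end{equation}
The numbers $\ell_S(A)$ and the law of $\cl_W(S)$ are the same in the two models.
\end{theorem}
\begin{proof}
Fix a finite set $W\supset S$. To each filled set $A\subset W$, attach the full simplex on the vertices of $W$ that are active for $A$. The sum of $(-1)^{|U|}$ over its faces $U$, including the empty face, is $1$ if $A=\cl_W(S)$ and $0$ otherwise.

In both models, the vertices of $\partial A$ are active for a fixed set $A$ with probability $a_{|A|}$, independently of each other and of the event that $A$ is filled. Summing over $A$ and taking expectations, we get
\[
\sum_{S\subset A\subset W}\ \sum_{U\subset W\cap\partial A}\ell_S(A)(-a_{|A|})^{|U|}=1.
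\]
Group the terms by $B=A\cup U$, and let $\chi(B)$ be the left-hand side of~\eqref{eq::koszul}. Then $\sum_{S\subset B\subset W}\chi(B)=1$ for every $W$, and $\chi(S)=1$. Induction on $W$ gives~\eqref{eq::koszul}.

This identity expresses $\ell_S(B)$ through its values on smaller sets, so it determines $\ell_S$. Finally, in both models $\Prob(\cl_W(S)=A)=\ell_S(A)\,q^{|A|\cdot|W\cap\partial A|}$.
\end{proof}

\begin{example}
Let $B$ be a path on three vertices, and let $S$ consist of its middle vertex. Then~\eqref{eq::koszul} gives $\ell_S(B)=2a_1a_2-a_1^2=3p^2-2p^3$. This is the probability that $H$ is connected on $B$.
\end{example}

\begin{remark}
Equation~\eqref{eq::koszul} plays the role of the inversion formula between $\Ham$ and $\Plan$ in~\cite{Lys}. We need only Euler characteristics, and no theorem about contractads is assumed. Alternating sums of this kind are also known for convex geometries~\cite{EJ}, and the label model is a relative of Sellke's construction of epidemics~\cite{Sel}.
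\end{remark}

\subsection{Percolation clusters}
For $S\subset U\subset V$, let $\Cl_U(S,x)$ be the set of vertices that can be reached from $S$ by a $\Gamma$-path in $U$ whose non-initial vertices have labels at most $x$. In particular, $S\subset\Cl_U(S,x)$.

\begin{lemma}\label{lem::criterion}
If $|\Cl_W(v,j/s)|>j$ for all integers $1\leq j<|W|$, then $W$ is filled from $v$ in the label model.
\end{lemma}
\begin{proof}
The set $A=\cl_W(v)$ has no active vertex in $W$, so it contains $\Cl_W(v,|A|/s)$. This forces $|A|=|W|$.
\end{proof}

Let $\G$ be an infinite connected vertex-transitive graph of finite degree, with origin $o$. Let $B_\rho$ be its ball of radius $\rho$ around $o$, and put $b(\rho)=|B_\rho|$ and $\Cl(x)=\Cl_\G(o,x)$. For a vector $x=(x_1,\dots,x_r)$ of positive numbers and $\theta\in[0,\infty)^r$, let
\[
Z(\theta)=\E\exp\Big(\sum_j\theta_j|\Cl(x_j)|\Big)\geq1,
\]
with the convention $0\cdot\infty=0$. Define $\Lambda=\Lambda(\G)$ by~\eqref{eq::Lambda}.

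Take an infinite path $o,v_1,v_2,\dots$ and any $t>0$. With probability at least $e^{-t\pi^2/6}$, we have $\xi_{v_j}\leq j/t$ for all $j$, and then $|\Cl(y)|\geq ty$ for all $y>0$. So $Z(\theta)\geq\exp(t\langle\theta,x\rangle-t\pi^2/6)$ for all $t$, which gives
\begin{equation}\label{eq::finite}
0\leq\Lambda\leq\pi^2/6.
\end{equation}

The first estimate says that independent clusters reach a prescribed total size at cost at most $\Lambda$, however small the density of their roots is.

\begin{lemma}\label{lem::tilt}
Fix $x=(x_1,\dots,x_r)$ and $\delta,\varepsilon>0$. There is $\rho$ with the following property. If $X_1,X_2,\dots$ are independent copies of $X=(|\Cl_{B_\rho}(o,x_j)|)_{j\leq r}$, then for all large $t$
\[
\Prob\big(X_1+\dots+X_{\lceil\delta t\rceil}\geq tx\ \text{coordinatewise}\big)\geq e^{-(\Lambda+\varepsilon)t}.
\]
\end{lemma}
\begin{proof}
We use Cram\'er's change of measure. Choose $\eta>0$ with $(1+\eta)\Lambda<\Lambda+\varepsilon/2$. Put $y=(1+\eta)x$ and
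\[
f_\rho(\theta)=\langle\theta,y\rangle-\delta\log\E e^{\langle\theta,X\rangle},\qquad\theta\in[0,\infty)^r.
\]
As $\rho\to\infty$, these continuous functions decrease to $\langle\theta,y\rangle-\delta\log Z(\theta)$, which is at most $(1+\eta)\Lambda$. With positive probability, all coordinates of $X$ equal $b(\rho)$. Hence $f_\rho$ tends to $-\infty$ at infinity once $\delta b(\rho)>\max_jy_j$. For these $\rho$, the sets $\{f_\rho\geq\Lambda+\varepsilon/2\}$ are compact and nested, with empty intersection. Choose such a $\rho$ for which the set is empty, and let $\theta$ maximise $f_\rho$.

Tilt the law of $X$ by $e^{\langle\theta,X\rangle}$, and let $\mu$ be the new mean. By maximality, $\delta\mu_j\geq y_j>x_j$, and $\delta\mu_j=y_j$ whenever $\theta_j>0$. Under the tilted law, the sum is $t\delta\mu+o(t)$ with probability tending to one. On this event the sum is at least $tx$, and the density of the original law with respect to the tilted one is $\exp(-tf_\rho(\theta)+o(t))$.
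\end{proof}

The second estimate says that clusters which compete for the same vertices do no better than independent ones. Its proof is the splitting argument of van den Berg and Kesten~\cite{BK}.

\begin{lemma}\label{lem::BK}
Suppose that every ball of radius $\rho$ in a finite graph $\Gamma$ is isomorphic to $B_\rho$ as a rooted graph. For $S'\subset V$, let $\mathcal F(S')$ be the following event: there are disjoint sets $U_w\ni w$, $w\in S'$, each within distance $\rho$ of $w$, such that
\[
\sum_{w\in S'}|\Cl_{U_w}(w,x_j)|\geq sx_j\qquad\text{for all }j.
\]
Then $\Prob(\mathcal F(S'))\leq Z(\theta)^{|S'|}e^{-s\langle\theta,x\rangle}$ for all $\theta\in[0,\infty)^r$.
\end{lemma}
\begin{proof}
Give each $w\in S'$ its own labelling $\xi^w$, and use it to compute the clusters in $U_w$. Start with all these labellings equal. Then, for one vertex $v$ at a time, replace the common value at $v$ by independent values.

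The vertex $v$ belongs to at most one $U_w$. So, given the labels at all other vertices, our event has the form $\bigcup_w\{\xi^w_v\in I_w\}$, where the $I_w$ are initial intervals of $[0,\infty)$. Its probability is $\max_w\Prob(\xi_v\in I_w)$ before the replacement, and at least that afterwards. When all labellings are independent, enlarge each $U_w$ to the whole ball and apply Markov's inequality.
\end{proof}

\section{The sharp threshold for lattices}\label{sec::threshold}
In this section, we prove the main theorem. Below the threshold, we use that a solved set has few double edges. Above it, we assemble many independent clusters into a single growing one.

\subsection{The main theorem}
Let $\G$ be as above, of degree $D$, and suppose that
\begin{equation}\label{eq::growth}
b(R)/R\to\infty,\qquad R^{-1}\log b(R)\to0\qquad(R\to\infty).
\end{equation}
In particular, $D\geq3$. Let $\Gamma=\Gamma_n$ be finite connected vertex-transitive graphs with $N=N_n$ vertices that \emph{converge locally} to $\G$. This means that, for every $R$, their rooted balls of radius $R$ are isomorphic to $B_R$ when $n$ is large. The basic example is $\Gamma_n=\Z_n^d$ and $\G=\Z^d$ with $d\geq2$.

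\begin{theorem}\label{thm::main}
Let $\Lambda=\Lambda(\G)$ and $p=p(n)$.
\begin{itemize}
\item[(i)] If $\limsup p\log N<\Lambda$, then the probability that $\Gamma_n$ is solved tends to $0$.
\item[(ii)] If $\liminf p\log N>\Lambda$, then with probability tending to $1$ the set $V$ is filled from a single vertex, and so $\Gamma_n$ is solved.
\item[(iii)] We have $1/(4D-6)\leq\Lambda\leq\pi^2/6$.
\end{itemize}
\end{theorem}

The events in (i) and (ii) are increasing in $H$. So, for the rest of the section, we may assume that $N=e^{\lambda s}$ with a constant $\lambda>0$, where $\lambda<\Lambda$ in (i) and $\lambda>\Lambda$ in (ii). All estimates are for large $n$.

\subsection{Below the threshold}
\begin{proof}[Proof of Theorem~\ref{thm::main}(i)]
Choose $x$ and $\theta$ with $Z(\theta)<\infty$ and $\lambda':=\langle\theta,x\rangle>\lambda$. Put $K=\max_jx_j$. Let $\eta>0$ and $0<\delta<K/2$ be small constants, to be chosen at the end.

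\emph{Step 1: there are few seeds.} A tube with between $2$ and $2Ks$ vertices is the range of a walk with $\lfloor4Ks\rfloor$ steps, and it spans at most $DKs$ edges of $\Gamma$. So the probability that some such tube contains at least $\delta s$ double edges is at most
\[
e^{\lambda s}D^{4Ks}\,2^{DKs}p^{\delta s}=o(1).
\]
Let $\mathcal S$ be the family of non-empty sets of at most $2\delta s$ vertices that lie in a tube of at most $2Ks$ vertices. Lemmas~\ref{lem::AL} and~\ref{lem::comb} give
\begin{equation}\label{eq::union}
\Prob(V\text{ is solved})\leq o(1)+\sum_{S\in\mathcal S}\Prob(|\cl_V(S)|\geq Ks).
\end{equation}
By Theorem~\ref{thm::koszul}, each term of the sum can be computed in the label model.

\emph{Step 2: cutting into bounded pieces.} Suppose that $|\cl_V(S)|\geq Ks$ in the label model, and put $T=\lceil Ks\rceil$. There are distinct vertices $w_1,\dots,w_T$, beginning with those of $S$, such that each $w_i\notin S$ has label at most $(i-1)/s$ and has an earlier $\Gamma$-neighbour. Choosing such a neighbour as its parent, we get a forest rooted at $S$.

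Let $\rho=\lceil2K/\delta\rceil$. Some residue class of depths modulo $\rho$ contains at most $T/\rho\leq\delta s$ vertices. Cut these vertices from their parents. The new forest has depth less than $\rho$, and its set of roots $S'\supset S$ has at most $3\delta s$ elements. Each of the first $\lceil sx_j\rceil$ vertices is reached from its new root through labels at most $x_j$. So the event $\mathcal F(S')$ of Lemma~\ref{lem::BK} occurs. Moreover, $S'$ lies in a tube of at most $4Ks$ vertices.

\emph{Step 3: counting the sets of roots.} By~\eqref{eq::growth}, there is $R$ with $b(R)\leq e^{\eta R}$. A ball of radius $u$ in $\Gamma$ then has at most $b(R)^{\lceil u/R\rceil}\leq e^{\eta(u+R)}$ vertices. Follow a walk that covers the tube containing $S'$. It lists $S'$, with repetitions if necessary, as a sequence of $m=\lfloor3\delta s\rfloor$ vertices whose consecutive distances sum to at most $8Ks$. So the number of possible sets $S'$ is at most
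\[
N\sum_{u_1+\dots+u_{m-1}\leq8Ks}\ \prod_ie^{\eta(u_i+R)}\leq Ne^{16\eta Ks}c_\eta^{\,m},\qquad c_\eta=\frac{e^{\eta R}}{1-e^{-\eta}}.
\]
Each $S'$ has at most $2^m$ subsets $S$. By Lemma~\ref{lem::BK}, the sum in~\eqref{eq::union} is at most
\[
\exp\Big(s\big[\lambda-\lambda'+16\eta K+3\delta\log(2c_\eta Z(\theta))\big]\Big).
\]
This tends to zero if we choose first $\eta$ and then $\delta$ small enough.
\end{proof}

\subsection{Above the threshold}
Lemma~\ref{lem::tilt} deals with many separate clusters, while we need a single one. The idea is to scatter the clusters at random near a short path. They rarely overlap, and their roots can be joined cheaply.

\begin{prop}\label{prop::nucleus}
Fix any $\lambda,\gamma>0$, and let $N=e^{\lambda s}$. For large $n$, there are a tube $W$ with $\lceil s^3\rceil$ vertices and a vertex $v_0\in W$ such that $\ell_{v_0}(W)\geq e^{-(\Lambda+\gamma)s}$.
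\end{prop}
\begin{proof}
By Theorem~\ref{thm::koszul}, we may work in the label model. Let $K$ be a large integer, so that $\varepsilon=1/K$ is less than $1/8$ and less than $\lambda/\log D$. Put
\[
t=(1+4\varepsilon)s,\qquad x_j=j\varepsilon^2\quad(1\leq j\leq r=K^3),\qquad M=4(D+1)^2K^4.
\]
By~\eqref{eq::growth}, there is $R\geq1$ with $b(R)\geq3MK(2R+1)$. Put $\delta=\varepsilon/(4R)$ and $m=\lceil\delta t\rceil$, and take $\rho$ from Lemma~\ref{lem::tilt}. None of $K,M,R,\delta,\rho$ depends on $n$.

\emph{Step 1: independent clusters.} Let $\widetilde U$ be the disjoint union of $m$ copies of $B_\rho$, with independent labels, and let $\widetilde S$ be the set of their origins. By Lemma~\ref{lem::tilt}, the event
\[
\mathcal E=\big\{|\Cl_{\widetilde U}(\widetilde S,x_j)|\geq tx_j\text{ for all }j\leq r\big\}
\]
has probability at least $e^{-(\Lambda+\varepsilon)t}$.

We explore $\widetilde U$ from $\widetilde S$ in stages $j=1,\dots,r$, using a fixed order of the vertices. At stage $j$, we add neighbours of the current set with label at most $x_j$, one at a time. The stage ends when there are none, or when the set has $\lceil tK\rceil$ vertices. Let $A_j$ be the set at the end of stage $j$. Every vertex of $A_j$ is reached from $\widetilde S$ inside $A_j$ through labels at most $x_j$. On $\mathcal E$, we have $|A_j|\geq tx_j$. Put $Q=A_r\cup\partial A_r$. Only labels in $Q\setminus\widetilde S$ are inspected, and $|Q|\leq2(D+1)Ks$.

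\emph{Step 2: random placement.} The diameter of $\Gamma$ is at least $\log N/\log D-1$, so $\Gamma$ contains a geodesic with $\lfloor\varepsilon s/2\rfloor$ vertices. Let $Y$ be its $R$-neighbourhood. The balls of radius $R$ around every $(2R+1)$-th vertex of the geodesic are disjoint, so $|Y|\geq Ms$.

Identify $B_\rho$ with a ball in $\Gamma$. Independently of the labels and of each other, choose automorphisms $\varphi_1,\dots,\varphi_m$ of $\Gamma$ uniformly subject to $\varphi_i(o)\in Y$. Together they define a map $\varphi\colon\widetilde U\to V$, which is injective on each copy. By transitivity, $\Prob(\varphi_i(v)=w)\leq1/|Y|$ for all $v,w$. So, given the labels, the expected number of pairs in $Q$ with the same image is at most
\[
\frac{|Q|^2}{2|Y|}\leq\frac{\varepsilon^2s}{2}.
\]
With conditional probability at least $1/2$, there are at most $\varepsilon^2s$ such pairs. In that case $|\varphi(A_j)|\geq|A_j|-\varepsilon^2s$ for all $j$. Also, the set $Q^*\subset V$ of vertices with several preimages in $Q$ has at most $\varepsilon^2s$ elements.

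\emph{Step 3: labels on $\Gamma$.} For $w\in V$, let $\xi'_w$ be the label of the first inspected preimage of $w$. If there is none, use a fresh exponential variable. Given $\varphi$, the next vertex to be inspected is determined by the past, and its label is independent of the past. So, given $\varphi$, the $\xi'_w$ are independent exponential variables of mean one. Take a further independent family $\xi''$ with this law. Then
\[
\xi_w=\min\Big(\frac{\xi'_w}{1-\varepsilon},\frac{\xi''_w}{\varepsilon}\Big)
\]
has this law as well.

Suppose that $\mathcal E$ and the event of Step 2 occur. With conditional probability at least $(\varepsilon^2/2)^{\varepsilon^2s}$, we have $\xi''_w\leq\varepsilon^2$, and hence $\xi_w\leq\varepsilon$, for all $w\in Q^*$. Suppose that this occurs too, and put $U=\varphi(\widetilde U)$ and $S=\varphi(\widetilde S)$. For $y\in[\varepsilon,K]$, take the largest $x_j\leq(1-\varepsilon)y$. Then $x_j\geq(1-2\varepsilon)y$, and $\varphi(A_j)\subset\Cl_U(S,y)$ for the labels $\xi$. Therefore
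\[
|\Cl_U(S,y)|\geq tx_j-\varepsilon^2s\geq\big((1+4\varepsilon)(1-2\varepsilon)-\varepsilon\big)sy>sy.
\]
By averaging, we can fix $\varphi$ so that the event
\[
\mathcal E_1=\big\{|\Cl_U(S,y)|>sy\text{ for all }y\in[\varepsilon,K]\big\}
\]
has probability at least $\frac12(\varepsilon^2/2)^{\varepsilon^2s}e^{-(\Lambda+\varepsilon)t}$.

\emph{Step 4: joining the roots.} Join each vertex of $S$ to the geodesic by a shortest path. This gives a tube $P\supset S$ with $|P|\leq\varepsilon s/2+mR\leq\varepsilon s$. The tube $P\cup U$ has $O(s)$ vertices, and we enlarge it to a tube $W$ with $\lceil s^3\rceil$ vertices. List $W$ as $v_0,v_1,\dots$ so that every initial segment is a tube and $P$ is one of these segments. Let $\mathcal E_2$ be the event that
\[
\xi_{v_j}\leq j/s\quad\text{for }1\leq j\leq\varepsilon s,\qquad \xi_{v_j}\leq\max(K,j/s)\quad\text{for }j>\varepsilon s.
\]
Since $\psi$ is decreasing,
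\[
-\frac1s\log\Prob(\mathcal E_2)\leq\int_0^\varepsilon\psi+(K+1)\psi(K)+\int_K^\infty\psi,
\]
and the right-hand side tends to zero as $K\to\infty$.

Suppose that $\mathcal E_1\cap\mathcal E_2$ occurs, and let $1\leq j<|W|$. If $j\leq\varepsilon s$ or $j\geq Ks$, then $\Cl_W(v_0,j/s)$ contains $v_0,\dots,v_j$. Otherwise it contains $P$, and hence $\Cl_U(S,j/s)$. In both cases it has more than $j$ vertices. By Lemma~\ref{lem::criterion}, $W$ is filled from $v_0$. Both events are decreasing in the labels, so Harris's inequality~\cite{Har} gives $\ell_{v_0}(W)\geq\Prob(\mathcal E_1)\Prob(\mathcal E_2)$. This is at least $e^{-(\Lambda+\gamma)s}$ if $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}(ii)]
Take $W$ from Proposition~\ref{prop::nucleus}, with $\Lambda+\gamma<\lambda$. The image of $W$ under a uniformly random automorphism avoids any given set of fewer than $N/|W|$ vertices with positive probability. So we can choose at least $N/|W|^2$ disjoint images of $W$. They are filled from the images of $v_0$ independently. The probability that none is filled is at most
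\[
\exp\big(-|W|^{-2}e^{(\lambda-\Lambda-\gamma)s}\big)=o(1).
\]
The probability that some vertex outside one of the images has no $H$-neighbour in that image is at most $N^2q^{|W|}\leq e^{2\lambda s-s^2}=o(1)$. If neither event occurs, then the growth continues from a filled image to all of $V$, because $\Gamma$ is connected.
\end{proof}

\subsection{Bounds on the constant}
\begin{proof}[Proof of Theorem~\ref{thm::main}(iii)]
The upper bound is~\eqref{eq::finite}. For the lower bound, we estimate from above the probability in Proposition~\ref{prop::nucleus}, using the people model. Start with $A_1=\{v_0\}$, and obtain $A_{k+1}$ from $A_k$ by adding the first active vertex in a fixed order. Let $Y_k$ be the number of vertices that first become active for $A_k$, with $Y_k=0$ after the process stops. If $|\cl_V(v_0)|>k$, then $Y_1+\dots+Y_k\geq k$.

A tube with $k-1$ vertices has at most $(D-2)(k-1)+2$ boundary vertices. Passing to $A_k$ removes one of them and creates at most $D-1$ new ones. So, for $k\geq2$, the number of pairs between $A_k$ and $\partial A_k$ that have not yet been inspected is at most
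\[
(D-2)(k-1)+1+(D-1)k\leq(2D-3)k.
\]
The final bound also holds for $k=1$. Each vertex counted by $Y_k$ needs an edge of $H$ among these pairs.

Put $\mu_k=(2D-3)kp$, and consider only those $k$ with $\mu_k\leq1$. The numbers $t_k=-\log\mu_k$ are non-negative and decreasing. Given the past, $e^{t_kY_k}$ has mean at most $e^{1-\mu_k}$. If $W$ is filled from $v_0$, then summation by parts gives $\sum_kt_k(Y_k-1)\geq0$. By Markov's inequality,
\[
\log\ell_{v_0}(W)\leq\sum_k(1-\mu_k+\log\mu_k)=-\frac{(1+o(1))s}{2(2D-3)}.
\]
Comparison with Proposition~\ref{prop::nucleus} gives $\Lambda+\gamma\geq1/(4D-6)$ for every $\gamma>0$.
\end{proof}

\begin{remark}
In the adjacent-edge version of the model~\cite{BCDS,GS}, the two edges that cause a merge must share a vertex. Filling from a single vertex uses only such merges, so Theorem~\ref{thm::main} holds for this version with the same constant. The same is true of Theorem~\ref{thm::cycle} below.
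\end{remark}

\section{Generating functions for paths and cycles}\label{sec::cycle}
In this section, we solve the Koszul identity for paths. We then show that, at the relevant lengths, solving a path is at most polynomially more likely than filling it, and we deduce the threshold for the cycle. Throughout, $p$ is sufficiently small, and $c_0,c_1,c_2$ are absolute constants.

\subsection{Filled paths}
For the path on $[n]=\{1,\dots,n\}$, put
\[
L_n=\sum_{v=1}^n\ell_v([n]),\qquad M_n=\frac{L_n}{a_1a_2\cdots a_{n-1}}.
\]

\begin{theorem}\label{thm::product}
We have
\[
F(z):=\sum_{n\geq0}M_{n+1}z^n=\prod_{i\geq0}\Big(q+\frac{p}{(1-q^iz)^2}\Big).
\]
\end{theorem}
\begin{proof}
A set filled from one vertex is an interval. So, in~\eqref{eq::koszul} with $B=[n+1]$, only sets $A$ obtained by deleting endpoints of $B$ contribute. Summing over the seed, we get
\[
L_{n+1}-2a_nL_n+a_{n-1}^2L_{n-1}=0\qquad(n\geq1),
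\]
where $L_1=1$, and the last term is absent for $n=1$. Equivalently, $a_nM_{n+1}=2a_nM_n-a_{n-1}M_{n-1}$. Multiplying by $z^n$ and summing, we obtain
\[
(1-z)^2F(z)=\big(p+q(1-z)^2\big)F(qz).
\]
This equation has a unique power series solution with $F(0)=1$. The product converges for $|z|<1$ and is such a solution.
\end{proof}

Define
\[
\Phi=F(q)=\prod_{i\geq1}\Big(q+\frac p{a_i^2}\Big),\qquad\Theta=\Phi\prod_{i\geq1}a_i.
\]

\begin{lemma}\label{lem::asymptotics}
We have $M_n\leq n\Phi$ for all $n$, and $M_n\geq pn\Phi/2$ for $n\geq4/p^2$. Moreover,
\begin{equation}\label{eq::Theta}
\log\Phi=\frac\pi{\sqrt p}+O\Big(\log\frac1p\Big),\qquad\log\Theta=-\frac{\pi^2}{6p}+\frac\pi{\sqrt p}+O\Big(\log\frac1p\Big).
\end{equation}
\end{lemma}
\begin{proof}
Write $F(qz)=\sum_kg_kz^k$. By Theorem~\ref{thm::product}, we have $g_k\geq0$, $\sum_kg_k=\Phi$, and
\[
M_n=qg_{n-1}+p\sum_{k<n}(n-k)g_k.
\]
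This gives the upper bound. Logarithmic differentiation of the product gives
\[
\sum_kkg_k\leq\Phi\sum_{i\geq1}\frac{2q^i}{a_i}\leq\frac{2\Phi}{p^2}.
\]
Hence $M_n\geq p\Phi(n-2/p^2)$, which gives the lower bound.

For $x>0$, we have $(1-e^{-x})^{-2}-1=x^{-2}+O(\min(x^{-1},x^{-2}))$. The function $\log(1+u)$ is $1$-Lipschitz for $u\geq0$. Therefore
\[
\log\Phi=\sum_{i\geq1}\log\big(1+p(a_i^{-2}-1)\big)=\sum_{i\geq1}\log\Big(1+\frac{ps^2}{i^2}\Big)+O(\log s).
\]
The last sum equals $\log\frac{\sinh\pi y}{\pi y}$, where $y=s\sqrt p=p^{-1/2}+O(1)$. Finally, comparison with the integral gives $\sum_{i\geq1}\psi(i/s)=s\pi^2/6+O(\log s)$.
\end{proof}

\subsection{Solved paths}
Let $\sigma_n$ be the probability that the path $[n]$ is solved.

\begin{lemma}\label{lem::blocks}
We have $\sigma_n\leq L_n\prod_{k=1}^{n-1}(1+\beta_k)$, where
\[
\beta_k=\sum_{j=2}^k\frac{j^2q^{-j}\sigma_j}{a_{k+1}a_{k+2}\cdots a_{k+j-1}}.
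\]
\end{lemma}
\begin{proof}
We first write $L_n$ as a sum over words. Starting from a seed, add active vertices of $[n]$ on the right for as long as possible, then on the left for as long as possible, and so on. If $[n]$ is filled, the sides used form a word
\[
w=\mathsf R^{n_1}\mathsf L^{n_2}\mathsf R^{n_3}\cdots
\]
of length $n-1$, where $n_1\geq0$ and the other exponents are positive. The word determines the seed. If the $k$-th letter opens the $i$-th run and $i\geq3$, put $\kappa_k=1+n_1+\dots+n_{i-2}$. This is the size of the interval when that side was last abandoned. Otherwise, put $\kappa_k=0$.

The word $w$ arises exactly when, for each $k$, the vertex added at step $k$ has an $H$-neighbour among the $k$ earlier vertices, but none among the first $\kappa_k$ of them. These conditions concern disjoint sets of pairs. Hence
\begin{equation}\label{eq::words}
L_n=\sum_w\prod_{k=1}^{n-1}(q^{\kappa_k}-q^k).
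\end{equation}

Now suppose that $[n]$ is solved, and fix a tree admissible for both graphs. Descend from its root to a leaf $v$, always moving to a child with at least half of the leaves. A \emph{block} for an interval $I$ is a solved interval $J\subset[n]\setminus I$ with $|J|\leq|I|$ that is adjacent to $I$ in both graphs.

We claim that every interval $I\neq[n]$ containing $v$ has a block. Let $\nu$ be the lowest ancestor of $v$ whose leaves are not all in $I$. By the choice of $v$, at most $|I|$ of its leaves lie outside $I$. In the subtree rooted at $\nu$, take a lowest node with leaves both inside and outside $I$. One of its children has all its leaves in $I$, and the leaves of the other child form a block.

So we can grow $[n]$ from $v$ by the same alternating rule, adding a shortest available block instead of a vertex. Record a block of size $j$ as $j$ equal letters. This gives a word $w$ together with a division into blocks. Fix these data, and consider a block $J$ of size $j\leq k$ that is added to an interval of size $k$. Write $\kappa=\kappa_k$.

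The block is solved and has an $H$-edge to that interval. If $j\leq\kappa$, then it has no $H$-edge to the first $\kappa$ vertices, since otherwise this side would not have been abandoned. So, if $j\leq\kappa$ or $\kappa=0$, the conditions on $J$ have probability
\[
\sigma_j(q^{j\kappa}-q^{jk})\leq j\sigma_j(q^\kappa-q^k).
\]
If $j>\kappa>0$, they have probability at most $j\sigma_ja_k$. In this case $a_k/a_{k-\kappa}\leq k/(k-\kappa)\leq\kappa+1\leq j$, so
\[
j\sigma_ja_k\leq j^2q^{-j}\sigma_j(q^\kappa-q^k).
\]
The conditions on different blocks concern disjoint sets of pairs. A block of size one contributes the same factor as in~\eqref{eq::words}. A block of size $j\geq2$ replaces the factors $(q^\kappa-q^k)a_{k+1}\cdots a_{k+j-1}$, so it multiplies the weight of $w$ by at most the $j$-th term of $\beta_k$. At most one block starts at each $k$. Summing over the divisions and then over the words proves the lemma.
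\end{proof}

\begin{prop}\label{prop::local}
Let $n_0=\lceil s\log(1/p)\rceil$. For $n\leq2n_0$, we have $\sigma_n\leq p^{-c_1}L_n$.
\end{prop}
\begin{proof}
We first bound the terms of $\beta_k$ with $j\leq1/(10p)$. On a solved set, $H$ contains a spanning tree. So $\sigma_j\leq j^{j-2}p^{j-1}$ by Cayley's formula. Also $p/a_i\leq1/i+p$, because $q^i\leq1/(1+ip)$. Since $j\leq k$ and $p\leq1/(10j)$, the $j$-th term is at most
\[
q^{-j}j^j\prod_{i=1}^{j-1}\Big(\frac1{k+i}+p\Big)\leq\Big(\frac1k+p\Big)\Big(\frac6{5q}\Big)^j\,\frac{j^j(j+1)!}{(2j-1)!}.
\]
By Stirling's formula, the last fraction is $O(j^2(e/4)^j)$. For $q\geq9/10$, we have $\frac6{5q}\cdot\frac e4\leq\frac e3<1$. So these terms sum to at most $c_0(1/k+p)$.

We now prove by induction that $\beta_k\leq(c_0+1)(1/k+p)$ for $k\leq2n_0$. Choose $c_1$ so that
\[
\exp\Big((c_0+1)\sum_{k\leq2n_0}\Big(\frac1k+p\Big)\Big)\leq p^{-c_1}.
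\]
Let $1/(10p)<j\leq k$. The induction hypothesis and Lemmas~\ref{lem::blocks} and~\ref{lem::asymptotics} give $\sigma_j\leq p^{-c_1}j\Phi\,a_1\cdots a_{j-1}$. So the $j$-th term of $\beta_k$ is at most
\[
j^3q^{-j}p^{-c_1}\Phi\prod_{i=1}^{j-1}\frac{a_i}{a_{k+i}}.
\]
Here $a_i/a_{k+i}\leq a_i/a_{2i}=1/(1+q^i)$. This is always at most $1$, and it is at most $2/3$ for $i\leq1/(10p)$. Thus the product is at most $(2/3)^{1/(10p)-1}$. By~\eqref{eq::Theta}, the factor in front of it is $e^{O(1/\sqrt p)}$. For small $p$, these terms sum to at most $p$, which completes the induction. The proposition now follows from Lemma~\ref{lem::blocks}.
\end{proof}

\subsection{The cycle}
\begin{theorem}\label{thm::cycle}
There is a constant $C$ with the following property. Put
\[
p_\pm=\frac{\pi^2}{6\log n}-\frac{\pi^2}{\sqrt6\,(\log n)^{3/2}}\pm C\,\frac{\log\log n}{(\log n)^2}.
\]
Then the probability that the cycle $\Z_n$ is solved tends to $0$ for $p\leq p_-$ and to $1$ for $p\geq p_+$.
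\end{theorem}
\begin{proof}
By monotonicity, it suffices to take $p=p_\pm$. Substitution into~\eqref{eq::Theta} gives
\begin{equation}\label{eq::final}
\log(n\Theta)=\Big(\pm\frac{6C}{\pi^2}+O(1)\Big)\log\log n
\end{equation}
for large $n$, where the implied constant does not depend on $C$.

Let $p=p_-$. If the cycle is solved, then by Lemma~\ref{lem::AL} it has a solved arc with $k$ vertices, where $n_0\leq k<2n_0$. Since $q^{n_0}\leq p$, we have $\sum_{i\geq n_0}q^i\leq1$, and so $\prod_{i\geq n_0}a_i\geq e^{-2}$. Proposition~\ref{prop::local} and Lemma~\ref{lem::asymptotics} then give $\sigma_k\leq e^2kp^{-c_1}\Theta$. Summing over the arcs, we see that the cycle is solved with probability at most $p^{-c_2}n\Theta$. By~\eqref{eq::final}, this tends to zero if $C$ is large.

Let $p=p_+$, and choose $\lfloor n/m\rfloor$ disjoint arcs with $m=\lceil p^{-3}\rceil$ vertices each. By Lemma~\ref{lem::asymptotics}, each arc is filled from one of its vertices with probability at least $L_m/m\geq p\Theta/2$. These events are independent. As in the proof of Theorem~\ref{thm::main}(ii), the whole cycle is filled from a single vertex, except with probability at most
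\[
\exp\big(-\lfloor n/m\rfloor\,p\Theta/2\big)+n^2q^m.
\]
The second term tends to zero. By~\eqref{eq::final}, so does the first if $C$ is large.
\end{proof}

In dimensions $d\geq2$, we know neither a closed form for $\Lambda(\Z^d)$ nor an analogue of Theorem~\ref{thm::product}.

\begin{question*}
What is the order of magnitude of $\Lambda(\Z^2)/2-p_c(\Z_n^2)\log n$?
\end{question*}

\end{document}
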